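# Quantum cross-validation with no cost per fold and an exponential speedup for neural network architecture selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum algorithm that estimates the $\kappa$-fold cross-validation error of lazily trained neural networks, averaged over all initial weights. For $T$ steps of gradient descent, it selects an $\varepsilon$-optimal architecture among $n$ candidates with $O(\sqrt n\,T\sqrt{\min\{\kappa,T\}}/\varepsilon)$ queries to a block encoding of the network Jacobians. We prove that this is optimal in all four parameters. On an explicit family of sparse datasets with $N$ samples, the algorithm makes $O(\log^4N)$ data queries. Every classical algorithm needs $\tilde\Omega(N^{1-1/k})$ queries, where $k$ is an arbitrarily large constant.

## 1. Introduction

The performance of an artificial neural network depends on its architecture and on its initial weights. Architectures are usually compared by $\kappa$-fold cross-validation [1]. The samples $(x_i,y_i)$, $i=1,\dots,N$, are partitioned into $\kappa$ folds. For each fold $F$, a network $f^F$ is trained on the samples outside $F$ and tested on $F$. For the squared loss, the resulting error is

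$$\mathrm{CV}=\Big(\frac1N\sum_F\sum_{i\in F}\big(y_i-f^F(x_i)\big)^2\Big)^{1/2}.\tag{1}$$

The case $\kappa=N$ is leave-one-out cross-validation. The *score* of an architecture is $\mathcal E=(\mathbb E\,\mathrm{CV}^2)^{1/2}$, where the mean is over the initial weights. An architecture is *$\varepsilon$-optimal* if its score is within $\varepsilon$ of the smallest one.

Dos Santos, Sousa, Araujo and da Silva [2] proposed to train all folds and all initial weights in superposition. They reported an exponential speedup over enumerating the weights. However, a classical computer can sample the output of their algorithm with a single training (Section 5). An exponential advantage therefore needs a different mechanism.

Several other approaches are known:

- Quantum best-arm identification [3] and minimum finding [4] apply to arbitrary training procedures and give quadratic speedups.
- Yu, Gao and Wen [5] gave a quantum $\kappa$-fold cross-validation for ridge regression. It takes polylogarithmic time only for data of polylogarithmic rank, a regime in which classical sampling methods are also available [6].
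- Zlokapa, Neven and Lloyd [7] approximate the predictions of wide networks through a sparsified kernel. They do not treat cross-validation.
- Classical shortcuts for leave-one-out, including those for gradient descent [8], read the whole dataset.

We work in the lazy regime [9, 10], where a network stays close to its linearization at the initial weights. The data may have full rank, and no condition number is assumed. The main obstacle is that one fold carries only about $1/\kappa$ of the squared norm of a state spread over the dataset. A superposition of folds therefore costs a factor $\sqrt\kappa$, which is $\sqrt N$ for leave-one-out. Our algorithm chooses no fold in advance. It trains on all the data, reads the fold from the state partway through, and erases it at the end.

This has two consequences.

**i)** Architecture selection has quantum query complexity $\Theta(\sqrt n\,T\sqrt{\min\{\kappa,T\}}/\varepsilon)$, with no logarithmic factors (Theorems 1 and 3). Folds beyond the first $T$ are free.

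**ii)** On sparse data, the speedup over *every* classical algorithm can be exponential (Theorems 2 and 4). To our knowledge, this is the first proof of such a separation for cross-validation.

Section 2 presents the input model and an estimation routine. Section 3 develops the selection algorithm. Section 4 proves the quantum and classical lower bounds. Section 5 discusses the results, and Section 6 concludes.

## 2. Block encodings and norm estimation

### 2.1 The input model

A linearized network is described by a real matrix $\Phi$ with $\|\Phi\|\le1$. Its $i$-th row is the gradient of the network at $x_i$, with the learning rates absorbed. Its kernel is $K=\Phi\Phi^{\mathsf T}$, and the labels lie in $[-1,1]$.

Let $\Pi$ be the projector onto the space of samples, $P_F$ the projector onto fold $F$, and $Q_F=\Pi-P_F$. Training without $F$ is the iteration

$$w_0=0,\qquad w_{t+1}=w_t+\Phi^{\mathsf T}Q_F(y-\Phi w_t).\tag{2}$$

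After $T$ steps, the predictions on $F$ are

$$P_F\Phi w_T=P_FK\,g(Q_FKQ_F)\,Q_Fy,\qquad g(x)=\sum_{t=0}^{T-1}(1-x)^t.\tag{3}$$

We are given a block encoding [11] of $\Phi$. This is a unitary $U$ with $\Phi=\Pi U\Pi'$, where $\Pi$ and the parameter projector $\Pi'$ are known. We are also given a unitary $Y$ such that the component of $Y|0\rangle$ with its flag qubit equal to zero is $y/\sqrt N$.

A *query* is a controlled call to $U$, $Y$ or an inverse. The fold of a sample is computed by a known circuit. For $n$ architectures, the oracle is $\sum_j|j\rangle\langle j|\otimes U_j$. Section 3.3 builds these oracles from the data.

### 2.2 The estimation algorithm

We will combine circuits of very different lengths, and we want to pay only for their average length. The first lemma is due to Belovs, Jeffery and Yolcu [12, 13], and we recall its proof. Their transducer method is also applied to linear combinations of unitaries in [14].

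**Lemma 1.** *Let $\mathcal A$ be a circuit with controlled calls to a unitary $O$. Let $v_\tau$ be the component of its state, just before the $\tau$-th call, in which the control is on. Suppose $\sum_\tau\|v_\tau\|^2\le C$ for a known $C\ge1$. Then a circuit with $O(C)$ calls, and size polynomial in $C$ and the size of $\mathcal A$, reproduces the output distribution of $\mathcal A$ within total variation distance $1/10$.*

*Proof.* Extend the state space, as a direct sum, by one slot for each call. Let $\mathcal S$ apply $O$ to all slots at once, which takes one call. It then runs $\mathcal A$, replacing the $\tau$-th call by a swap of the control-on component with slot $\tau$.

Put $v=\bigoplus_\tau v_\tau$, and let $\psi$ be the input of $\mathcal A$. On $\psi\oplus v$, the $\tau$-th swap supplies $Ov_\tau$ and takes back $v_\tau$. Hence $\mathcal S(\psi\oplus v)=\mathcal A\psi\oplus v$.

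Now take $M=\lceil400C\rceil$ copies of the original space, and apply $\mathcal S$ to each copy in turn, always with the same slots. This maps $(\psi\oplus\dots\oplus\psi\oplus v)/\sqrt M$ to $(\mathcal A\psi\oplus\dots\oplus\mathcal A\psi\oplus v)/\sqrt M$. If we start with empty slots, the result is within $2\|v\|/\sqrt M\le1/10$ of $(\mathcal A\psi\oplus\dots\oplus\mathcal A\psi\oplus0)/\sqrt M$. ∎

We use the lemma with $O=U\oplus U^\dagger\oplus Y\oplus Y^\dagger$.

**Lemma 2.** *Let $R=\sum_\nu c_\nu A_\nu$ be a finite sum with $c_\nu>0$ and $\Lambda=\sum_\nu c_\nu\ge1$. Suppose $A_\nu$ has a block encoding that makes $q_\nu$ queries. For $0<\varepsilon\le1$, one can estimate $\|Ry\|/\sqrt N$ within $\varepsilon$, with probability at least $2/3$, using $O\big(\varepsilon^{-1}\sum_\nu c_\nu(q_\nu+1)\big)$ queries.*

*Proof.* Add a term $A_0=0$ with $c_0=\Lambda$ and $q_0=0$, and put $|c\rangle=\sum_\nu\sqrt{c_\nu/2\Lambda}\,|\nu\rangle$. Let $\mathrm{Sel}$ apply $Y$ and then the block encoding of $A_\nu$, controlled on $\nu$. Put $\psi=\mathrm{Sel}|c,0\rangle$. Let $\Pi_*$ project the index register onto $|c\rangle$ and all flags onto zero. Then

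$$a:=\|\Pi_*\psi\|=\frac{\|Ry\|}{2\Lambda\sqrt N}\le\frac12 .$$

Amplitude estimation with $M$ iterations finds $a$ within $\pi/M$ with probability at least $8/\pi^2$ [15]. We take $M=\lceil2\pi\Lambda/\varepsilon\rceil$.

It remains to bound the sum in Lemma 1. Let $\hat q=\sum_\nu(q_\nu+1)|\nu\rangle\langle\nu|$. Applying $\mathrm{Sel}^{\pm1}$ to a state contributes at most the expectation of $\hat q$ in that state. This expectation is unchanged by $\mathrm{Sel}^{\pm 1}$.

For each value of the phase register, the state before each $\mathrm{Sel}^\dagger$ and after each $\mathrm{Sel}$ lies in the span of $\psi$ and $\phi=\Pi_*\psi/a$. (If $a=0$, it is a multiple of $\psi$.) In both $\psi$ and $\phi$, the expectation of $\hat q$ equals

$$\bar q=\sum_\nu \frac{c_\nu(q_\nu+1)}{2\Lambda}.$$

Since $|\langle\psi|\phi\rangle|=a\le1/2$, a unit vector $u\psi+u'\phi$ has $|u|^2+|u'|^2\le2$. Its expectation of $\hat q$ is therefore at most $(|u|+|u'|)^2\bar q\le4\bar q$.

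Thus Lemma 1 applies with $C=O(M\bar q)$. The success probability is at least $8/\pi^2-1/10>2/3$. ∎

## 3. Selection of architectures with all folds at once

### 3.1 Gradient descent as a mixture of Grover iterations

Define

$$\Gamma=U\Pi'U^\dagger,\qquad Z=I-2\Gamma,\qquad G_F=(2Q_F-I)Z,\qquad G=(2\Pi-I)Z.$$

Then $K=\Pi\Gamma\Pi$. Applying $Z$, or block-encoding $\Gamma$, takes two queries.

The next lemma rests on the Chebyshev expansion of Childs, Kothari and Somma [16]. Its connection with gradient descent is noted in [17].

**Lemma 3.** *There are explicit numbers $b_0,\dots,b_{T-1}>0$ such that, for every fold,*

$$\Gamma\,g(Q_F\Gamma Q_F)\,Q_F=\sum_kb_k\,\Gamma G_F^kQ_F .$$

*They satisfy $\sum_kb_k(k+1)\le T$ and $\sum_kb_k(k+1)^2\le2T^{3/2}$.*

*Proof.* Let $\psi$ be a unit eigenvector of $Q_F\Gamma Q_F$ in the range of $Q_F$, with eigenvalue $\sin^2\theta$. On the span of $\Gamma\psi$ and $(I-\Gamma)\psi$, the operator $Q_F$ is the projector onto $\psi$. So $G_F$ is the usual Grover rotation there, and

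$$\Gamma G_F^k\psi=\frac{\sin(2k+1)\theta}{\sin\theta}\,\Gamma\psi .$$

If $\theta=0$, then $\Gamma G_F^k\psi=\Gamma\psi=0$. It therefore suffices to show that

$$\sin\theta\,g(\sin^2\theta)=\sum_kb_k\sin(2k+1)\theta.\tag{4}$$

Let $\chi$ be the absolute value of $\mathrm{Bin}(2T,\frac12)-T$. Then $\cos^{2T}\theta=\mathbb E\cos2\chi\theta$, and so

$$\sin\theta\,g(\sin^2\theta)=\frac{1-\cos^{2T}\theta}{\sin\theta}=\mathbb E\,\frac{2\sin^2\chi\theta}{\sin\theta}=2\,\mathbb E\sum_{k<\chi}\sin(2k+1)\theta .$$

This is (4) with $b_k=2\Pr(\chi>k)$. Finally, $\sum_kb_k(k+1)\le2\,\mathbb E\chi^2=T$. Since $\mathbb E\chi^4\le3T^2/4$, we also have $\sum_kb_k(k+1)^2\le2\,\mathbb E\chi^3\le2T^{3/2}$. ∎

By (3) and Lemma 3, the vector of all held-out residuals is $Ry$, where

$$R=\Pi-\sum_kb_kB_k,\qquad B_k=\sum_FP_F\,\Gamma G_F^k\,Q_F.\tag{5}$$

In particular, $\mathrm{CV}=\|Ry\|/\sqrt N$.

### 3.2 Reading and erasing the fold

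Add a fold register and define

$$\hat G=\sum_F|F\rangle\langle F|\otimes G_F,\qquad \hat Q=\sum_F|F\rangle\langle F|\otimes Q_F,\qquad V=\sum_F|F\rangle\otimes P_F .$$

The unitary $\hat G$ takes two queries. The partial isometry $V$ writes the fold of the current sample into the register, and $V^\dagger$ erases it. The operators $V$, $V^\dagger$ and $\hat Q$ have block encodings that make no queries.

**Lemma 4.** *$B_k$ is a linear combination of operators that each have a block encoding with at most $2k+2$ queries. The absolute values of the coefficients sum to at most $2\min\{\sqrt\kappa,k+1\}$.*

*Proof.* Let $|+\rangle$ be the uniform superposition of folds. Then

$$B_k=\sqrt\kappa\;V^\dagger(I\otimes\Gamma)\,\hat G^k\hat Q\,(|+\rangle\otimes I).\tag{6}$$

This settles the case $\sqrt\kappa\le k+1$.

For the other case, note that $G_F-G=-2P_FZ$. Telescoping gives

$$G_F^k=G^k-2\sum_{j=0}^{k-1}G_F^{k-1-j}P_FZG^j .$$

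Together with $Q_F=\Pi-P_F$, this yields

$$G_F^kQ_F=G^k\Pi-G_F^kP_F-2\sum_{j=0}^{k-1}G_F^{k-1-j}P_FZG^j\Pi .$$

Multiply on the left by $P_F\Gamma$ and sum over $F$. We obtain

$$B_k=\Pi\Gamma G^k\Pi-D_k-2\sum_{j=0}^{k-1}D_{k-1-j}\,ZG^j\Pi,\tag{7}$$

where

$$D_\ell=\sum_FP_F\Gamma G_F^\ell P_F=V^\dagger(I\otimes\Gamma)\,\hat G^\ell\,V.$$

The last expression block-encodes $D_\ell$ with $2\ell+2$ queries and with no factor depending on $\kappa$. Every term of (7) therefore takes $2k+2$ queries. The coefficients have total absolute value $2k+2$. ∎

The telescoping sum is the one used in the hybrid argument for lower bounds [18]. Here it is executed as a circuit. In each correction term, everything before the projector $P_F$ is the same for all folds, and everything after it can be controlled on $F$.

For selection we use a result of Bae [4]. Suppose that a unitary estimator, controlled on a label $j\le n$, estimates a number $f_j\in[0,1]$ within $\epsilon$ with probability at least $2/3$. Then $O(\sqrt n)$ calls to it and its inverse find, with any fixed confidence, a label with $f_j\le\min_if_i+2\epsilon$.

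**Theorem 1.** *Let $\kappa\ge2$, $T\ge1$ and $0<\varepsilon\le1$. The error $\mathrm{CV}$ of the iteration (2) can be estimated within $\varepsilon$, with probability at least $2/3$, using*

$$O\Big(\frac{T\sqrt{\min\{\kappa,T\}}}{\varepsilon}\Big)$$

*queries. The number of other gates and fold evaluations is polynomial in $T$, $1/\varepsilon$ and the number of qubits of the oracles. An $\varepsilon$-optimal model among $n$ can be selected with $O(\sqrt n)$ times as many queries.*

*Proof.* Expand (5) by Lemma 4, absorbing signs into the operators. This gives $O(T^2)$ terms. By Lemma 3,

$$\sum_\nu c_\nu(q_\nu+1)\le1+6\sum_kb_k(k+1)\min\{\sqrt\kappa,k+1\}\le1+6\min\{\sqrt\kappa\,T,\;2T^{3/2}\}.$$

Lemma 2 gives the estimator. For selection, run it with accuracy $\varepsilon/2$, divide its output by $2\Lambda$ so that all values lie in $[0,1]$, and apply [4]. ∎

### 3.3 Networks and their initial weights

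Let $x_i\in[-1,1]^d$. We call the data *$s$-sparse* if each sample has at most $s$ nonzero features and each feature is nonzero in at most $s$ samples. A *data query* returns a label, or the position and value of one nonzero entry of a given sample or feature.

An architecture is a function $h_\theta(x)=\Psi(Wx,\xi)$ with $\theta=(W,\xi)$. Here $W\in\mathbb R^{m\times d}$ is the first layer, and $\Psi$ is any feedforward network of size $S\ge m+\dim\xi$ with trainable parameters $\xi$. An architecture may ignore a prescribed set of input features. We make three assumptions.

- Each initial weight is an efficiently computable function of one member of a family of independent uniform $b$-bit strings.
- At the initial weights, $\|\nabla\Psi\|\le c_\Psi$ on every sample, and $\nabla\Psi$ can be computed in time polynomial in $S$ and the precision.
- The learning rates satisfy $\eta_W\le1/(2s^2c_\Psi^2)$ and $\eta_\xi\le1/(2Nc_\Psi^2)$. The second is the usual scale for a mean loss. The first is larger because each weight in $W$ affects at most $s$ samples.

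Rescale $\theta$ so that both learning rates become $1$. Let $J(\theta)$ be the Jacobian of $(h_\theta(x_i))_{i\le N}$, and put $\Phi=J(\theta_0)$. The proof of Theorem 2 shows that $\|\Phi\|\le1$.

Following [10], the trained model is $f=\alpha(h_\theta-h_{\theta_0})$, where $\alpha$ is an output scale. It takes gradient steps of size $\alpha^{-2}$ on the loss $\frac12\sum_{i\notin F}(f(x_i)-y_i)^2$. The following is a discrete-time form of the lazy training estimate of [10].

**Lemma 5.** *Put $\varrho=T\sqrt N+1$ and let $0<\varepsilon\le1$. Suppose $J$ is $L_J$-Lipschitz in operator norm within distance $\varrho/\alpha$ of $\theta_0$, and*

$$\alpha\ge4TL_J\varrho^2/\varepsilon.\tag{8}$$

*Then the cross-validation errors of the network and of the iteration (2) differ by at most $\varepsilon$.*

*Proof.* Fix a fold and put $\delta_t=\alpha(\theta_t-\theta_0)$. Let $f$ and $J$ denote the outputs and the Jacobian at step $t$. Then $\delta_{t+1}=\delta_t+J^{\mathsf T}Q_F(y-f)$, so

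$$\delta_{t+1}-w_{t+1}=(I-\Phi^{\mathsf T}Q_F\Phi)(\delta_t-w_t)+(J-\Phi)^{\mathsf T}Q_F(y-\Phi\delta_t)-J^{\mathsf T}Q_F(f-\Phi\delta_t).$$

Put $\gamma=L_J\varrho/\alpha\le\varepsilon/(4T\varrho)$. While $\|\delta_t\|\le\varrho$, we have $\|J-\Phi\|\le\gamma$ and $\|f-\Phi\delta_t\|\le\gamma\varrho/2$. The last two terms then have total norm at most $3\gamma\varrho$.

Since $\|w_t\|\le t\sqrt N$, induction gives $\|\delta_t-w_t\|\le3t\gamma\varrho\le1$ and $\|\delta_t\|\le\varrho$ for all $t\le T$. The two prediction vectors therefore differ by at most $4T\gamma\varrho\le\varepsilon$ in norm. Summing the squares over $\kappa\le N$ folds proves the claim. ∎

We call an architecture *lazy* if Lemma 5 applies with accuracy $\varepsilon/4$ for every initialization. With smooth activations this holds for all large $\alpha$. With ReLU it holds for all large $\alpha$ provided no initial preactivation is zero. The cost of our algorithm does not depend on $\alpha$.

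**Theorem 2.** *On $s$-sparse data, the score of a lazy architecture can be estimated within $\varepsilon$, with probability at least $2/3$, using $O(sT\sqrt{\min\{\kappa,T\}}/\varepsilon)$ data queries. The number of gates and fold evaluations is $\mathrm{poly}(T,1/\varepsilon,s,S,b,\log Nd)$. An $\varepsilon$-optimal architecture among $n$ can be selected with $O(\sqrt n)$ times as many data queries.*

*Proof.* We first block-encode $\Phi$, adapting the standard construction for sparse matrices [11]. Pad the list of entries of each sample and each feature to length $s$ with zero entries. Let $\nabla_1\Psi$ and $\nabla_\xi\Psi$ be the gradients in the two arguments of $\Psi$, at sample $i$. Let $|g_{ij}\rangle$ and $|g_{i0}\rangle$ be unit vectors whose components with flag zero are

$$s\sqrt{2\eta_W}\,x_{ij}\nabla_1\Psi\qquad\text{and}\qquad\sqrt{2N\eta_\xi}\,\nabla_\xi\Psi .$$

Both have norm at most $1$ by the bounds on the learning rates. Define

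$$|L_i\rangle=\frac1{\sqrt{2s}}\sum_{j\text{ listed for }i}|i,j\rangle|g_{ij}\rangle+\frac1{\sqrt2}|i,0\rangle|g_{i0}\rangle,$$

$$|R_{j,a}\rangle=\frac1{\sqrt s}\sum_{i\text{ listed for }j}|i,j\rangle|a,0\rangle,\qquad |R_{0,a}\rangle=\frac1{\sqrt N}\sum_{i}|i,0\rangle|a,0\rangle .$$

Then $\langle L_i|R_{j,a}\rangle=\sqrt{\eta_W}\,\partial h(x_i)/\partial W_{aj}$ and $\langle L_i|R_{0,a}\rangle=\sqrt{\eta_\xi}\,\partial h(x_i)/\partial\xi_a$. These are the entries of $\Phi$.

Each family is orthonormal. Each state is prepared from its index with $O(s)$ data queries and at most one backpropagation pass and its reversal. Preparing the second family and unpreparing the first gives $U$. The oracle $Y$ takes two label queries.

There are too many initial weights to hold in a register, so we use limited independence, as in [19]. By (3), $\mathrm{CV}^2$ is a polynomial of degree at most $4T$ in the entries of $\Phi$. Each entry depends on at most $sS$ initial weights. Hence $\mathbb E\,\mathrm{CV}^2$ is unchanged if the random strings are only $4TsS$-wise independent. We generate them as truncated values of a uniformly random polynomial $\omega$ of degree less than $4TsS$, over a binary field of size $\mathrm{poly}(d,S,2^b)$.

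Now regard $\bigoplus_\omega\Phi_\omega$ as one linear model. Its samples are the pairs $(i,\omega)$, each with the label and fold of $i$. Its cross-validation error is exactly the score of the linearized architecture. Apply Theorem 1 with accuracy $\varepsilon/2$, and then Lemma 5. Polynomially many bits of precision in the arithmetic and the rotations make the rounding error negligible. ∎

Theorem 2 also covers the standard wide regime, in which $\alpha=1$. Take $\Psi(u)=m^{-1/2}\sum_r(-1)^r\sigma(u_r)$ with $\sigma'$ and $\sigma''$ bounded. Then $L_J=O(s\sqrt{N/m})$, so (8) holds once $m\ge\mathrm{poly}(N,T,s,1/\varepsilon)$. Each entry of $\Phi$ depends on only $s$ weights, and $|g_{ij}\rangle$ is prepared by a uniform superposition over neurons followed by one rotation. The gate count is then polynomial in $\log m$ instead of $S$.

Algorithm 1 collects the steps.

> **Algorithm 1: Architecture selection**
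>
> 1. Compute the terms $c_\nu A_\nu$ of $R$ from (5), using (6) when $\sqrt\kappa\le k+1$ and (7) otherwise.
> 2. Controlled on an architecture $j$:
>    - (a) prepare the uniform superposition of seeds $\omega$, the label state and the index state $|c\rangle$;
>    - (b) apply $A_\nu$, controlled on $\nu$;
>    - (c) estimate the score from steps (a) and (b) by Lemma 2.
> 3. Run minimum finding over $j$, with step 2 as the estimator.

## 4. Lower bounds

### 4.1 Quantum algorithms

**Theorem 3.** *For all $\kappa\ge2$, $T\ge1$ and $0<\varepsilon\le10^{-5}$, estimating $\mathrm{CV}$ within $\varepsilon$ requires $\Omega(T\sqrt{\min\{\kappa,T\}}/\varepsilon)$ queries to $U$. Selecting an $\varepsilon$-optimal model among $n\ge2$ requires $\Omega(\sqrt n)$ times as many. This holds even with known labels, folds of equal size, and $\mathrm{CV}\le1$.*

*Proof.* Put $p=\min\{\kappa-1,T\}$, $\beta=1/(4T)$ and $\rho=(1-\beta)^2$.

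*The instance.* A gadget has $p$ probes, one anchor and $p$ marked samples. The marked samples have label $1$, and the others have label $0$. Let $u$ be the uniform unit vector on the marked samples, so that $y=\sqrt p\,u$. Let $v$ be the unit vector with entry $\sqrt\beta$ on each probe and $\sqrt{1-p\beta}$ on the anchor. For $0\le\tau\le\beta/2$, set

$$K_\tau=I-(1-\beta)vv^{\mathsf T}-\rho\,uu^{\mathsf T}+\tau(vu^{\mathsf T}+uv^{\mathsf T}),\qquad U_\tau=\begin{pmatrix}\sqrt{K_\tau}&\sqrt{I-K_\tau}\\ \sqrt{I-K_\tau}&-\sqrt{K_\tau}\end{pmatrix}.$$

Take the direct sum of $\kappa$ gadgets. In gadget $c$, place the anchor and the marked samples in fold $c$. Place the probes in folds $c+1,\dots,c+p$ modulo $\kappa$. All folds then have size $2p+1$.

On the span of $v$ and $u$, the eigenvalues of $K_\tau$ lie in $[1/(8T),5/8]$. On its orthogonal complement, $K_\tau$ is the identity. We use the standard bound $\|\sqrt A-\sqrt B\|\le\|A-B\|/(2\sqrt c)$ for $A,B\succeq cI$. It gives

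$$\|U_\tau-U_{\tau'}\|\le3\sqrt T\,|\tau-\tau'|.\tag{9}$$

*Its error.* When the marked samples of a gadget are held out, all its training labels vanish. Its squared residual is then $p$.

When a probe $i$ is held out, write $v=\sqrt\beta\,e_i+\sqrt{1-\beta}\,\hat v$ and $x=\tau\sqrt{1-\beta}$. The span of $\hat v$ and $u$ is invariant under $I-Q_FK_\tau Q_F$. In the basis $(\hat v,u)$, this operator acts as

$$E=\begin{pmatrix}\rho&-x\\-x&\rho\end{pmatrix}.$$

Moreover, $e_i^{\mathsf T}K_\tau Q_F=-\sqrt{\beta/(1-\beta)}\;\hat v^{\mathsf T}E$. By (3), the prediction at the probe is

$$\hat y(\tau)=\sqrt{\frac{p\beta}{1-\beta}}\;\sum_{t=1}^T\frac{(\rho+x)^t-(\rho-x)^t}{2}.$$

Consequently

$$\mathrm{CV}^2=\frac p{2p+1}\big(1+\hat y(\tau)^2\big).$$

The sum defining $\hat y$ is a polynomial in $x$ with nonnegative coefficients, and $\rho^T\ge1/2$. Therefore

$$\hat y'(\tau)\ge\sqrt{p\beta}\,\sum_{t=1}^Tt\rho^{t-1}\ge\frac{\sqrt p\,T^{3/2}}8 .$$

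In particular, $\hat y(0)=0$ and $\hat y(\beta/2)\ge1/64$. Choose $\tau_0<\tau_1$ with $\hat y(\tau_0)=1/128$ and $\hat y(\tau_1)=1/128+750\varepsilon\le1/64$.

In this range $\mathrm{CV}\le1$ and $d\,\mathrm{CV}/d\hat y\ge1/250$. So the two errors differ by at least $3\varepsilon$. On the other hand, (9) gives

$$\Delta:=\|U_{\tau_0}-U_{\tau_1}\|\le\frac{18000\,\varepsilon}{\sqrt p\,T}.$$

*The hybrid argument* [18]. After $q$ queries, the states produced with the two oracles are at distance at most $q\Delta$. Estimation therefore needs $q=\Omega(1/\Delta)$.

For selection, let $\psi$ be the final state when all models use $U_{\tau_1}$. Let $\psi_j$ be the final state when only model $j$ uses $U_{\tau_0}$. Telescoping over the queries and applying Cauchy–Schwarz gives $\sum_j\|\psi_j-\psi\|^2\le q^2\Delta^2$.

The state $\psi_j$ must output $j$ with probability at least $2/3$. The state $\psi$ outputs at most one index with probability above $1/2$. Thus at least $n-1$ of the distances are at least $1/6$, and $q=\Omega(\sqrt n/\Delta)$. ∎

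The bound $\Omega(T^{3/2}/\varepsilon)$ also holds for leave-one-out itself. Take $N=4T$ samples with all labels $1$, let $v$ be the uniform unit vector, and put $K=I-avv^{\mathsf T}$ with $1-2\beta\le a\le1-\beta$. By (3), $\mathrm{CV}=\sum_{t=0}^T(a(1-\beta))^t$. Its derivative in $a$ is at least $3T^2/32$, and (9) holds with $a$ in place of $\tau$. The same hybrid argument applies.

### 4.2 Classical algorithms

Let $H$ be the normalized $M\times M$ Hadamard matrix, and let $Z_1,\dots,Z_k$ be diagonal sign matrices. With $|+\rangle$ the uniform unit vector, the $k$-Forrelation is

$$\varphi=\langle+|C|+\rangle,\qquad C=Z_kH\cdots Z_2HZ_1 .$$

Put $\delta=2^{-5k}$. Bansal and Sinha [20] proved that distinguishing $\varphi\ge\delta$ from $|\varphi|\le\delta/2$, with error at most $1/3$, requires $\Omega_k((M/\log M)^{1-1/k})$ classical queries to the signs.

We embed this problem in a dataset by a clock construction, as is done for linear systems [21] and matrix functions [22]. The additional point is that the signal must survive the removal of each fold.

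The networks have one hidden layer of any even width $m$, with $\Psi(u)=m^{-1/2}\sum_r(-1)^r\sigma(u_r)$ and $\sigma$ the softplus function. The rows of the initial $W$ come in pairs $w,-w$, with any distribution allowed in Section 3.3.

**Theorem 4.** *Fix $k\ge2$ and put $\varepsilon=2^{-5k}/1000$. For infinitely many $N$ there are a family of $10$-sparse datasets, a partition into $N/2$ folds of size two, two lazy architectures of the above form, and $T=O(\log^2N\log\log N)$ with the following property. Estimating the score of the first architecture within $\varepsilon$, or selecting an $\varepsilon$-optimal one of the two, takes*

- *$O(\log^4N)$ quantum data queries, and*
- *$\Omega\big((N/\log^2N)^{1-1/k}\big)$ classical data queries.*

*The implied constants depend only on $k$.*

*Proof.* The quantum bound is Theorem 2. We prove the classical bound.

*The data.* Let $M$ be a large power of $4$. Write $C$ as a product of $\ell=O(\log M)$ gates, each either some $Z_i$ or a Hadamard transform on two qubits. Put $L=3\ell-1$. Let $A_\ell,\dots,A_{2\ell-1}$ be these gates in order, and let $A_t=I$ for the other $t\le L$.

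Let $X$ have $L\times(L+1)$ blocks of size $M\times M$, with

$$X_{t,t}=I,\qquad X_{t,t+1}=-A_t^{\mathsf T},$$

and all other blocks zero. We call the $t$-th block of rows *layer* $t$. Rows in layers $\ell$ and $2\ell$ have label $1$, and all other rows have label $0$.

For each row $x$ with label $y$, the dataset contains $(x,y)$ and $(-x,-y)$, and these two samples form a fold. Thus $N=2LM$. A data query can be answered with at most one query to a sign.

*The network.* We have $c_\Psi=1$, and we take $\eta_W=1/200$. For initial rows $w_1,\dots,w_m$, the kernel is

$$K(x,x')=\eta_W\langle x,x'\rangle\,\frac1m\sum_r\sigma'(w_r\cdot x)\,\sigma'(w_r\cdot x').$$

The rows come in opposite pairs, and $\sigma'(u)+\sigma'(-u)=1$. Hence

$$K(-x,-x')=K(x,x'),\qquad K(x,x')-K(x,-x')=\tfrac12\eta_W\langle x,x'\rangle .$$

The labels are odd under $x\mapsto-x$, and both $K$ and the fold projectors preserve odd vectors. So, for every initialization, the linearized score equals the leave-one-out error of the kernel $\eta XX^{\mathsf T}$ with $\eta=1/400$.

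*Reduction to a path.* Put $C_1=I$ and $C_{t+1}=A_tC_t$, and change basis in layer $t$ by $C_t^{\mathsf T}$. Then $XX^{\mathsf T}$ becomes $\mathcal L\otimes I$, where $\mathcal L$ is the $L\times L$ tridiagonal matrix with $2$ on the diagonal and $-1$ beside it. The labels become

$$\tilde y=\sqrt M\,\big(e_\ell\otimes|+\rangle+e_{2\ell}\otimes C^{\mathsf T}|+\rangle\big).$$

Holding out a sample of layer $t$ removes one vector $e_t\otimes\phi$. The subspace $\mathbb R^L\otimes\phi$ is invariant under both $\mathcal L\otimes I$ and the removal. The residual of this sample is therefore $\langle e_t\otimes\phi,(\mathcal R\otimes I)\tilde y\rangle$, where $\mathcal R$ is the leave-one-out residual matrix of the kernel $\eta\mathcal L$.

Within a layer, $\phi$ runs through an orthonormal basis. Summing the squared residuals gives

$$\mathcal E^2=\frac{a_0+2a_1\varphi}L,\qquad a_0=\|\mathcal Re_\ell\|^2+\|\mathcal Re_{2\ell}\|^2,\qquad a_1=\langle\mathcal Re_\ell,\mathcal Re_{2\ell}\rangle.\tag{10}$$

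*The coefficients.* Let $\mathcal L_t$ be $\mathcal L$ without row and column $t$, and put $e_0=e_{L+1}=0$. Then $\mathcal R_{tt}=1$. For $u\ne t$, (3) gives

$$\mathcal R_{tu}=\eta\,(e_{t-1}+e_{t+1})^{\mathsf T}\sum_{j=0}^{T-1}(I-\eta\mathcal L_t)^je_u .$$

All terms are nonnegative. As $T\to\infty$, the sum increases to

$$(e_{t-1}+e_{t+1})^{\mathsf T}\mathcal L_t^{-1}e_u=\begin{cases}u/t,&u<t,\\ (3\ell-u)/(3\ell-t),&u>t.\end{cases}$$

So all entries of $\mathcal R$ lie in $[0,1]$, and $\mathcal E\le2$.

The eigenvalues of $\mathcal L_t$ are at least $\lambda=4/(L+1)^2$. The distance to the limit is therefore at most $\sqrt2\,(1-\eta\lambda)^T/\lambda$, which is below $1/4$ for some $T=O(L^2\log L)$.

For $\ell\le t\le2\ell$, the limits of $\mathcal R_{t,\ell}$ and $\mathcal R_{t,2\ell}$ are at least $1/2$. Both entries are then at least $1/4$, and $a_1\ge(\ell+1)/16\ge L/48$.

*The two architectures.* Add a second, disjoint set of features, built in the same way from a fixed diagonal sign matrix $C'$ with $\langle+|C'|+\rangle=3\delta/4$, padded with identity gates. The data are $10$-sparse. The first architecture reads only the first set of features, and the second reads only the second set. By (10),

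$$\mathcal E_1^2-\mathcal E_2^2=\frac{2a_1}L\Big(\varphi-\frac{3\delta}4\Big).$$

Under the promise on $\varphi$, we get $|\mathcal E_1-\mathcal E_2|\ge\delta/384$, and the sign of the difference decides the Forrelation problem. The value $\mathcal E_2$ is known. Passing from the linearized scores to the true scores changes each by at most $\varepsilon/4$. So either task solves the Forrelation problem, and [20] applies with $M=\Theta(N/\log N)$. ∎

The separation also holds for any fixed number of folds. Take $\kappa$ copies of the data on disjoint features. In copy $c$, put one layer $t$ with $\ell<t<2\ell$ in fold $c+1$, and put the other layers in fold $c$. Then (10) holds with

$$a_0=2+\mathcal R_{t,\ell}^2+\mathcal R_{t,2\ell}^2\le4,\qquad a_1=\mathcal R_{t,\ell}\mathcal R_{t,2\ell}\ge1/16 .$$

The same classical bound follows for some $\varepsilon=\Theta(1/\sqrt{\log N})$, and the quantum cost remains polylogarithmic.

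## 5. Results and discussion

We first justify the statement about [2] made in the introduction. That algorithm prepares a uniform superposition over initial weights $w$ and folds $F$. Training is reversible, so different pairs $(w,F)$ remain orthogonal. Let $e_{w,F}$ be the fraction of test errors in such a branch. The memory retrieval sets each control qubit to $1$, independently, with probability $\sin^2(\pi e_{w,F}/2)$.

The measured number of ones is therefore a uniform mixture of binomial variables. A classical computer samples it by drawing $(w,F)$, training once and tossing coins. The advantage in Theorem 4 comes instead from interference between samples.

Table 1 compares the methods.

| Method | Models | Cost of a leave-one-out evaluation | Proved advantage |
|---|---|---|---|
| Dos Santos et al. [2] | any network | one training per noisy sample | none |
| Black-box estimation and selection [3, 4] | any network | $O(1/\varepsilon)$ full trainings, for bounded scores | quadratic |
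| Yu, Gao and Wen [5] | ridge regression | polylogarithmic in $N$ only at polylogarithmic rank | no classical lower bound |
| Folds in superposition, Eq. (6) alone | lazy networks | $O(T\sqrt N/\varepsilon)$ queries | polynomial at best |
| Algorithm 1 | lazy networks, any rank | $\Theta(T^{3/2}/\varepsilon)$ queries | exponential |

*Table 1. Quantum methods for cross-validation.*

Theorems 1 and 3 determine the price of additional folds. Compared with two folds, $\kappa$ folds cost a factor $\Theta(\sqrt{\min\{\kappa,T\}})$. This factor is not constant, but it stops growing at $\kappa=T$. The separation in Theorem 4 is close to the largest possible, since $O(N)$ classical queries read the whole dataset. The magnitudes of the entries do not depend on the hidden signs, so the sampling access used in [6] does not help.

The training rule enters Theorem 1 only through (4). For ridge regression with penalty $0<\lambda\le1$, we have $g(x)=1/(x+\lambda)$. Choose $\zeta\in(0,1)$ with $\lambda=(1-\zeta)^2/(4\zeta)$. Summing a geometric series shows that (4) holds with $b_k=4\zeta^{k+1}/(1+\zeta)$.

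Since $\|B_k\|\le2k+2$, the series (5) can be truncated. Since $1-\zeta=\Theta(\sqrt\lambda)$, the cost is $O(\lambda^{-1}\sqrt{\min\{\kappa,1/\lambda\}}/\varepsilon)$ queries. This removes the rank restriction of [5] whenever a block encoding is available.

Our results have four limitations.

- They concern lazy training with the squared loss. They do not cover feature learning, or the classification accuracy used in [2].
- They assume coherent access to the data and a fault-tolerant quantum computer.
- Theorem 3 is a lower bound for block-encoded inputs. Particular sparse datasets may allow faster algorithms.
- Theorem 4 concerns a constructed family of datasets. We report no experiments and make no claim about common benchmarks.

## 6. Conclusion

We gave a quantum algorithm that cross-validates a lazily trained network over all folds and all initial weights. It selects among $n$ architectures with the optimal number $\Theta(\sqrt n\,T\sqrt{\min\{\kappa,T\}}/\varepsilon)$ of queries. On sparse data, it can be exponentially faster than every classical algorithm. The main step is identity (7), which lets the state supply the held-out fold during training.

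Two questions remain open. The first is whether a similar advantage exists for losses that are not quadratic. The second is whether it survives when the Jacobian changes substantially during training.
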